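\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Linearly many mutually orthogonal cycle systems,\\ uniformly in the cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two cycle decompositions of a graph are {\em orthogonal} if a cycle of one never has two edges in common with a cycle of the other. Let $\mu(\ell,n)$ be the largest number of mutually orthogonal $\ell$-cycle systems of $K_n$. Burgess, Cavenagh and Pike showed that $\mu(\ell,n)\leq n-2$, that $\mu(\ell,n)\leq 1$ for $\ell>n/\sqrt2$, and that $\mu(\ell,n)$ is at least of order $n/\ell^2$ when $\ell$ is even and $n\equiv1\pmod{2\ell}$.

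We show that both upper bounds are sharp up to constant factors, simultaneously. There is an absolute constant $c>0$ such that $\mu(\ell,n)\geq cn$ whenever $\ell\leq cn$ and an $\ell$-cycle system of order $n$ exists. More generally, we construct linearly many mutually orthogonal cycle decompositions of $K_n$, or of $K_n$ minus a $1$-factor, in which the cycle lengths of each decomposition are prescribed arbitrarily between an absolute constant and $cn$.
\end{abstract}

\textbf{Keywords and MSC Code:} Orthogonal cycle decompositions; cycle systems; mixed differences; completely-reducible; super-simple. 05B30

\section{Introduction}
\label{Section:Intro}

A {\em cycle decomposition} of a graph $\Gamma$ is a collection of cycles which together contain each edge of $\Gamma$ exactly once. When $\Gamma=K_n$ and all the cycles have length $\ell$, it is an {\em $\ell$-cycle system of order $n$}. We call the pair $(\ell,n)$ {\em admissible} if $n$ is odd, $3\leq\ell\leq n$ and $\ell$ divides $\binom n2$. These are exactly the pairs for which a system exists~\cite{AG,Sajna}. Write $K_n^*$ for $K_n$ if $n$ is odd, and for $K_n$ minus a $1$-factor if $n$ is even. Bryant, Horsley and Pettersson~\cite{BHP} solved Alspach's problem by showing that $K_n^*$ decomposes into cycles of any lengths between $3$ and $n$ that have the correct sum.

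Cycle decompositions $\cF$ and $\cF'$ of $\Gamma$ are {\em orthogonal} if every $C\in\cF$ and $C'\in\cF'$ have at most one common edge. The two colour classes of a face $2$-colourable polyhedral map are an example. Burgess, Cavenagh and Pike~\cite{BCP} introduced the problem of finding the largest number $\mu(\ell,n)$ of mutually orthogonal $\ell$-cycle systems of order $n$. Equivalently, $\mu(\ell,n)$ is the largest $\lambda$ for which $\lambda K_n$ has a completely-reducible super-simple decomposition into $\ell$-cycles. They proved the following.

\begin{theorem}{\rm\cite{BCP}}\label{Known}
For every admissible pair, $\mu(\ell,n)\leq n-2$, and $\mu(\ell,n)\leq1$ if $2\ell^2>n(n-1)$. If $\ell$ is even and $n=2\ell N+1$, then
\[
\mu(\ell,n)\geq\begin{cases}N/(4\ell-2)-1,&\text{if }\ell\equiv0\pmod4,\\ N/(24\ell-18)-1,&\text{if }\ell\equiv2\pmod4.\end{cases}
\]
\end{theorem}

Their systems are cyclic, and for $\ell=4$ and $n\geq17$ they obtain $(n-1)/2$ of them. For $\ell=3$ the bound $n-2$ is attained when $n\neq7$, by large sets of Steiner triple systems~\cite{Lu,Te}. Using Heffter spaces, Buratti and Pasotti~\cite{BP1,BP2} obtained a lower bound of order $n/\ell^4$ when $n=2\ell N+1$ is a prime power and $N$ is odd. Square Heffter arrays with simple orderings give orthogonal pairs for many orders $n=2\ell N+1$ with $N\geq\ell$; see~\cite{A,PD}. K\"u\c{c}\"uk\c{c}if\c{c}i and Yaz{\i}c{\i}~\cite{KY} settled the existence of pairs for $5\leq\ell\leq9$. For fixed $\ell$, Caro and Yuster~\cite{CY} showed that $\mu(\ell,n)$ tends to infinity along the admissible orders. The work of Glock, K\"uhn, Lo and Osthus~\cite{GKLO} implies that it grows linearly, with a constant depending on $\ell$.

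None of these results gives even two systems when $\ell>\sqrt n$, although Theorem~\ref{Known} leaves room for linearly many until $\ell$ is of order $n$. Our main result closes this gap up to constant factors, for both parities of $\ell$ and all admissible orders.

\begin{theorem}\label{Main}
There is an absolute constant $c>0$ such that
\[
cn\leq\mu(\ell,n)\leq n-2
\]
for every admissible pair $(\ell,n)$ with $\ell\leq cn$.
\end{theorem}

Except for bounded $\ell$, this is a special case of the following orthogonal version of the theorem of Bryant, Horsley and Pettersson.

\begin{theorem}\label{Lists}
There is an absolute constant $L$ with the following property. Let $\mu\leq10^{-13}n$, and let $\Lambda_1,\dots,\Lambda_\mu$ be lists of integers between $L$ and $10^{-13}n$, each with sum $|E(K_n^*)|$. Then $K_n^*$ has mutually orthogonal cycle decompositions $\cF_1,\dots,\cF_\mu$ such that $\Lambda_s$ is the list of cycle lengths of $\cF_s$ for each $s$.
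\end{theorem}

The proof of Theorem~\ref{Lists} is elementary and constructive. It separates orthogonality from the arithmetic of the cycle lengths. We arrange the edges of $K_n^*$ in a long closed {\em chain} of small subgraphs, in linearly many ways, so that no two edges are close together in two of the chains. We then show that a chain can be cut into cycles of any prescribed lengths, each cycle occupying a short stretch of it. The chains do not depend on the lengths.

The construction uses Bose's pure and mixed differences~\cite{Bose}. Its orthogonality comes from products modulo a prime, as in the classical construction of orthogonal Latin squares. Cutting a chain of small graphs into pieces of given sizes is in the spirit of Balister's packing of circuits into chains of octahedra~\cite{Bal}.

Section~\ref{Section:Short} deals with bounded $\ell$, and is the only place where we use~\cite{GKLO}. In Section~\ref{Section:Prelim} we define chains and show how to cut them (Lemma~\ref{Cut}). Section~\ref{Section:Zone} constructs orthogonal chains in certain subgraphs of $K_n^*$. In Section~\ref{Section:Long} these are joined together (Theorem~\ref{Chains}) and Theorems~\ref{Main} and~\ref{Lists} are deduced. Section~\ref{Section:Conc} discusses what remains open.

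\section{Mutually orthogonal systems of short cycles}
\label{Section:Short}

We need the following special case of~\cite[Theorem~3.8]{GKLO}.

\begin{theorem}{\rm\cite{GKLO}}\label{Absorb}
For each $\ell\geq3$ there are $\gamma,\kappa,n_\ell>0$ with the following property. Let $(\ell,n)$ be admissible with $n\geq n_\ell$. Let $Y$ be a set of triples of vertices of $K_n$ such that each pair lies in at most $\gamma n$ of them. Then there is an $\ell$-cycle system of order $n$ in which no cycle contains all three vertices of a member of $Y$, and each pair of vertices lies in at most $\kappa$ cycles.
\end{theorem}

To obtain this form, take $r=2$ and $F=C_\ell$ in the cited theorem, and let $\mathcal G$ be the complex of all vertex sets that contain no member of $Y$. The theorem gives a $\kappa$-well separated $C_\ell$-decomposition of $\mathcal G$, which is a system as above, provided that $\mathcal G$ is an $(\eps,\xi,\ell,2)$-supercomplex with $\eps$ small in terms of $\xi$ and $\ell$.

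This condition~\cite[Definitions~3.1 and~3.2]{GKLO} concerns the common link of at most $2^i$ faces of size $i\leq2$. Such a link contains every $(2-i)$-subset of its vertex set, so it is extendable. Moreover, a face of size at most $\ell+2$ remains a face of the link when any one of all but $O_\ell(\gamma n)$ vertices is added. The regularity and density counts are therefore within a factor $1-O_\ell(\gamma)$ of those of a complete complex. So the condition holds with $\xi=1/(2\cdot\ell!)$ when $\gamma$ is small enough and $n$ is large.

The next statement is implicit in~\cite{GKLO}, where designs of linear index are built by repeated application of that theorem.

\begin{corollary}\label{Short}
If $(\ell,n)$ is admissible and $n\geq n_\ell$, then $\mu(\ell,n)\geq\gamma n/(\kappa\ell)$.
\end{corollary}

\begin{proof}
Suppose that $j\leq\gamma n/(\kappa\ell)$ systems have been obtained from Theorem~\ref{Absorb}. Let $Y$ consist of the triples that lie in the vertex set of one of their cycles. Each pair is in at most $j\kappa(\ell-2)\leq\gamma n$ of these triples, so the theorem gives another system. A new cycle shares at most two vertices, and hence at most one edge, with each earlier cycle.
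\end{proof}

\section{Preliminary lemmas for long cycles}
\label{Section:Prelim}

From now on $[a,b]$ denotes the set of integers from $a$ to $b$. A {\em bead} is a cycle with two distinguished vertices, its {\em ends}. They divide it into two paths, its {\em arcs}.

\begin{definition}
A {\em link} is the union of four beads $B_1,B_2,B_3,B_4$, with ends $\{a,a'\}$, $\{b,b'\}$, $\{a',a''\}$, $\{b',b''\}$ respectively, satisfying the following conditions (see Figure~\ref{Fig}).
\begin{itemize}
\item All four arcs of $B_1$ and $B_2$ have length $4$. One arc of $B_1$ and one arc of $B_2$ have the same middle vertex $x$, the {\em crossing}.
\item The beads are vertex-disjoint, except that $B_1$ and $B_2$ share $x$, $B_1$ and $B_3$ share $a'$, and $B_2$ and $B_4$ share $b'$.
\end{itemize}
The pairs $(a,b)$ and $(a'',b'')$ are the {\em entrance} and {\em exit}. The arcs of $B_3$ and $B_4$ are {\em free}. The link is {\em adjustable} if the lengths of the arcs of $B_3$ differ by exactly $1$.
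\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (a) at (0,1); \coordinate (b) at (0,-1); \coordinate (x) at (1.75,0);
\coordinate (a1) at (3.5,1); \coordinate (b1) at (3.5,-1);
\coordinate (a2) at (8,1); \coordinate (b2) at (8,-1);
\draw (a)--(x)--(a1) (b)--(x)--(b1);
\draw (a) to[bend left=25] (a1); \draw (b) to[bend right=25] (b1);
\draw (a1) to[bend left=22] (a2); \draw (a1) to[bend right=22] (a2);
\draw (b1) to[bend left=22] (b2); \draw (b1) to[bend right=22] (b2);
\foreach \q in {a,b,x,a1,b1,a2,b2} \fill (\q) circle (2.2pt);
\node[left] at (a) {$a$}; \node[left] at (b) {$b$}; \node at (2.35,0) {$x$};
\node[above] at (a1) {$a'$}; \node[below] at (b1) {$b'$};
\node[right] at (a2) {$a''$}; \node[right] at (b2) {$b''$};
\node at (1.75,0.85) {$B_1$}; \node at (1.75,-0.85) {$B_2$};
\node at (5.75,1) {$B_3$}; \node at (5.75,-1) {$B_4$};
\end{tikzpicture}
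\caption{A link. Each line represents a path.}
\label{Fig}
\end{figure}

\begin{definition}
An {\em $M$-chain} of a graph $\Gamma$ is a cyclic sequence $(X_i)_{i\in\Z_T}$ of $T>2M$ links which partition the edges of $\Gamma$, such that the exit of $X_i$ is the entrance of $X_{i+1}$ and, apart from this, $X_i$ and $X_{i+j}$ have no common vertex for $j\in[1,M]$. Edges of $X_i$ and $X_{i+j}$ with $j\in[0,M]$ are {\em close}. Two $M$-chains of $\Gamma$ are {\em orthogonal} if no two distinct edges are close in both.
\end{definition}

Two cycles can run side by side along a chain, each taking one arc of every bead. At a crossing, either cycle can be closed and replaced by a new one. At an adjustable link, we can choose which of the two receives the extra edge. This gives complete control of the lengths.

\begin{lemma}\label{Cut}
For all integers $R\geq16$ and $Q\geq0$ there is an $L$ with the following property. Suppose that $\Gamma$ has an $M$-chain in which every link has at most $R$ edges and at most $Q$ links are not adjustable. Let $\ell_1,\dots,\ell_t\in[L,M]$ have sum $|E(\Gamma)|$. Then $\Gamma$ decomposes into cycles of lengths $\ell_1,\dots,\ell_t$ in such a way that any two edges of the same cycle are close.
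\end{lemma}

\begin{proof}
Put $D=R(3R+Q)$, $L=100RD$, $W=|E(\Gamma)|$ and $W_1=\lfloor W/2\rfloor$. Let the links be $X_1,\dots,X_T$. For $i\in[1,T+1]$, let $e_i$ be the number of edges in $X_1,\dots,X_{i-1}$. We will colour one arc of each bead red and the other blue. Let $\delta_i$ be the number of red edges minus the number of blue edges among these $e_i$ edges. Only free arcs affect $\delta_i$.

For $i<i'$, the free arcs of $X_i,\dots,X_{i'-1}$ can be coloured so that $\delta_{i'}-\delta_i$ takes any prescribed value satisfying
\begin{equation}\label{steer}
\delta_{i'}-\delta_i\equiv e_{i'}-e_i\pmod2,\qquad|\delta_{i'}-\delta_i|\leq i'-i-Q-R.
\end{equation}
Indeed, set aside the beads $B_3$ of the adjustable links, and colour the others greedily so that their total contribution has absolute value at most $R$. At least $i'-i-Q$ beads were set aside, and each can contribute either $1$ or $-1$.

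\medskip\noindent{\bf Placing marks.}
Place {\em marks} at the elements $z_0+\ell_1+\dots+\ell_j$ of $\Z_W$, for $j\in[1,t]$. Since $2t(L/5+1)<tL\leq W$, we can choose $z_0$ so that no mark is within distance $L/10$ of $0$ or $W_1$. Regard each mark as an integer $z\in[0,W-1]$. If $z<W_1$, the mark is {\em red} and has {\em value} $\xi=z$. Otherwise it is {\em blue} and has value $\xi=z-W_1$.

The values of two marks of the same colour differ by at least $L$. Call two marks {\em partners} if their values differ by at most $D$. Partners have different colours, and a mark has at most one partner. The {\em level} $\lambda$ of a mark is $4D$ if it has a partner and $0$ otherwise. Its {\em target} is $\nu=2\xi-8-\lambda$ if it is red and $\nu=2\xi-8+\lambda$ if it is blue. All targets lie between $L/6$ and $W-L/6$.

Assign each mark to the link $X_i$ for which $e_i\leq\nu<e_{i+1}$, and prescribe
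\begin{equation}\label{prescribe}
\delta_i=2\xi-8-e_i\ \text{ for a red mark},\qquad\delta_i=e_i-2\xi+8\ \text{ for a blue mark}.
\end{equation}
Also prescribe $\delta_1=0$ and $\delta_{T+1}=2W_1-W$, and give these two prescriptions level $0$ and targets $0$ and $W$. Every prescribed $\delta_i$ has the parity of $e_i$ and differs from its level by less than $R$.

The targets of two marks without partners differ by more than $2D$, and those of two partners differ by at least $6D$. If a mark has a partner, its value differs from that of any third mark by at least $L-D$, so their targets differ by at least $2L-10D$. Hence any two targets differ by at least $2D$, and by at least $L/6$ if their levels are different.

Now let $i\leq i'$ be the indices of two prescriptions with consecutive targets $\nu<\nu'$. Then $i'-i>(\nu'-\nu)/R-1$. If the levels are equal, then $i'-i\geq3R+Q$ and $|\delta_{i'}-\delta_i|<2R$. If not, then $i'-i\geq16D$ and $|\delta_{i'}-\delta_i|<4D+2R$. In both cases $i<i'$ and \eqref{steer} holds. So the free arcs can be coloured to meet all the prescriptions.

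\medskip\noindent{\bf Forming the cycles.}
In a marked link, give both arcs through the crossing the colour of the mark. In every other link, give these two arcs different colours. List the red edges of $X_1,\dots,X_T$ and then the blue edges of $X_1,\dots,X_T$, and regard this list as cyclic. Within a marked link, among the edges of the colour of the mark, list first the four which join $a$ and $b$ to the crossing, and break the list immediately after them.

There are $W_1$ red edges in all. So by \eqref{prescribe}, the break belonging to the mark $z$ is preceded by exactly $z$ edges. The breaks therefore cut the list into pieces of sizes $\ell_1,\dots,\ell_t$.

A piece consists of two walks from the crossing of one marked link to the crossing of another. One follows the beads $B_1,B_3$ of the intervening links and the other follows the beads $B_2,B_4$. (The piece changes colour if it passes from $X_T$ to $X_1$.) At most one of the walks visits any intervening crossing. The piece has at most $M$ edges, so it lies in at most $M$ consecutive links. By the definition of an $M$-chain, the walks are internally disjoint paths. Hence the piece is a cycle, and any two of its edges are close.
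\end{proof}

We also need a way to run through $\Z_m$ in steps that are all congruent modulo $p$.

\begin{lemma}\label{Laps}
Let $m$ and $p$ be coprime positive integers with $m>2p$, and let $\tau\in[p,2p-1]$. There are integers $t_j$, for $j\in\Z$, such that $t_0=0$, each $t_{j+1}-t_j$ belongs to $\{\tau-p,\tau,\tau+p\}$, and $t_j\equiv t_{j'}\pmod m$ if and only if $j\equiv j'\pmod m$.
\end{lemma}

\begin{proof}
Let $e=\gcd(\tau,m)$. The cycles of the permutation $z\mapsto z+\tau$ of $\Z_m$ are the cosets $C_i=ip+\tau\Z_m$, for $i\in[0,e-1]$, and each has at least two elements. For $i\in[0,e-2]$, choose $z_i\in C_i$ so that the pairs $\{z_i,z_i+p\}$ are disjoint, and exchange the images of $z_i$ and $z_i+p$. Each exchange merges $C_{i+1}$ with the cycle formed from $C_0,\dots,C_i$. The result is a single cycle whose steps are $\tau$ or $\tau\pm p$. Follow it in both directions from $0$.
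\end{proof}

\section{Orthogonal sets of chains}
\label{Section:Zone}

Throughout this section $M\geq100$ is an integer, $p>10^6M$ is a prime, $m\geq2000p$ is an odd integer not divisible by $p$, and $k$ is an integer with $m/3\leq k\leq2m/3$. Let $r\in\{27,28,29,31\}$, let $G=\Z_m\times\{0,1\}$, and let $H$ be a set of $rk$ further vertices. A {\em zone} is a graph $Z$ consisting of all edges between $G$ and $H$, together with the edges
\[
\{(z,\alpha),(z+d,\beta)\},\qquad z\in\Z_m,\quad d\in[d_0,d_0+k-1],
\]
where one of the following holds.
\begin{itemize}
\item The zone is {\em pure}: $r=28$, $\alpha=\beta$ and $[d_0,d_0+k-1]\subseteq[1,(m-1)/2]$.
\item The zone is {\em mixed}: $r$ is odd, $(\alpha,\beta)=(0,1)$ and $[d_0,d_0+k-1]\subseteq[0,m-1]$.
\end{itemize}
We construct $M$ mutually orthogonal $M$-chains of $Z$. All their links are copies of a single adjustable link $X$, which we describe first.

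Each vertex of $X$ is a {\em point} or a {\em hub}. A path is {\em alternating} if it begins and ends at points and visits points and hubs alternately. The arcs of $X$ are as follows.
\begin{itemize}
\item The arcs of $B_1$ and $B_2$ are alternating.
\item One arc of $B_3$ is alternating of length $12$. The other consists of an alternating path from $a'$ to a point $y$, an edge from $y$ to a point $y^*$, and an alternating path of length $4$ from $y^*$ to $a''$. The path from $a'$ to $y$ has length $8$ if $Z$ is pure and $6$ if $Z$ is mixed.
\item The arcs of $B_4$ are alternating, of lengths $8$ and $4(\lceil r/2\rceil-12)$.
\end{itemize}
Thus $X$ is adjustable, and it has $r$ hubs, $r-2$ points and $2r+1\leq63$ edges. Give each point a {\em side} in $\{0,1\}$, so that the ends of all the beads have side $\beta$ and the two neighbours of each hub have different sides. The lengths above make this possible, and give $y$ side $\alpha$ and $y^*$ side $\beta$.

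The second hub on each free arc, counting from $a'$ or $b'$, is a {\em gate}. Give each of the four gates {\em speed} $v(h)=0$, and give the other hubs distinct speeds $v(h)\in[1,31]$. Call a point {\em basic} if it is not $a''$, $b''$ or $y^*$. Give the basic points distinct numbers $i(z)\in[1,30]$ and put $\gamma_z=10^4M\,i(z)$. The points $a'',b'',y^*$ receive the same numbers as $a,b,y$, and we put
\[
\gamma_{a''}=\gamma_a+1,\qquad\gamma_{b''}=\gamma_b+1,\qquad\gamma_{y^*}=\gamma_y.
\]
Let $\eps_{y^*}=1$, and let $\eps_z=0$ for all other points $z$.

If an edge $f$ of $X$ joins a hub $h$ to a point $z$, put $z(f)=z$ and $v(f)=v(h)$. For $f=yy^*$, put $z(f)=y$ and $v(f)=0$. Then
\begin{equation}\label{labels}
\text{distinct edges $f$ of $X$ have distinct pairs $\bigl(i(z(f)),v(f)\bigr)$.}
\end{equation}
Indeed, the two neighbours of a hub have different numbers, and the eight neighbours of the gates are distinct basic points other than $a$, $b$ and $y$.

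Label the vertices of $H$ in any way as $h[u]$, where $h$ is a hub of $X$ and $u\in\Z_k$. Fix $s\in[1,M]$ and put $S=100M+s$. Let $(t_j)$ be given by Lemma~\ref{Laps} with $\tau\equiv kS\pmod p$. For an integer $w=jk+u$ with $u\in[0,k-1]$, put $d(w)=d_0+u$, and for each basic point $z$ put
\[
\pi_z(w)=t_j+\bigl((u+\gamma_z)S\bmod p\bigr)+10p\,\eta_z(u).
\]
Here the residue is taken in $[0,p-1]$, and $\eta_z(u)=0$ unless $z=y$. The values $\eta_y(u)\in[0,8]$, which may depend on $s$, are chosen in Lemma~\ref{IsChain}. Also put $\pi_{a''}(w)=\pi_a(w+1)$, $\pi_{b''}(w)=\pi_b(w+1)$ and $\pi_{y^*}(w)=\pi_y(w)$. Since $t_j\equiv jkS\pmod p$ and $0\leq t_{j+1}-t_j<3p$, all points $z,z'$ satisfy
\begin{align}
&\pi_z(w)\equiv(w+\gamma_z)S\pmod p,\label{modp}\\
&|\pi_z(w)-\pi_{z'}(w')|<84p\quad\text{if }|w-w'|\leq M+1.\label{small}
\end{align}
Without the terms $10p\,\eta$, the bound in \eqref{small} would be $4p$.

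Let $X_s(w)$ be the image of $X$ under the map
\[
h\mapsto h[w+v(h)s],\qquad z\mapsto\bigl(\pi_z(w)+\eps_zd(w),\ \text{side of }z\bigr)\in G,
\]
and let $f_s(w)$ be the image of the edge $f$. These images depend only on $w$ modulo $km$. Put $\cC_s=(X_s(w))_{w\in\Z_{km}}$.

\begin{lemma}\label{IsChain}
The values $\eta_y(u)$ can be chosen so that $\cC_s$ is an $M$-chain of $Z$.
\end{lemma}

\begin{proof}
Let $w$ run through a residue class modulo $k$ in $\Z_{km}$. Then $d(w)$ and the image of each hub stay fixed, while each $\pi_z(w)$ runs through $\Z_m$, by Lemma~\ref{Laps}. The two neighbours of a hub $h$ have different sides, so the images of the two edges at $h$ cover each edge from $h[u]$ to $G$ exactly once, for every $u$. Likewise the images of $yy^*$ cover each edge of $Z$ inside $G$ exactly once. The exit of $X_s(w)$ is the entrance of $X_s(w+1)$. Since $M<k$, no hub image is repeated among $M+1$ consecutive values of $w$.

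It remains to consider points $z,z'\notin\{a'',b''\}$ and integers $w,w'$ with $|w-w'|\leq M+1$. We must ensure that the image of $z$ in $X_s(w)$ equals that of $z'$ in $X_s(w')$ only if $(z,w)=(z',w')$. Put $\Delta=w-w'$.

Suppose first that $z$ and $z'$ are basic and their images coincide. By \eqref{small}, $\pi_z(w)=\pi_{z'}(w')$ as integers. By \eqref{modp}, $p$ divides $\Delta+\gamma_z-\gamma_{z'}$. Hence $z=z'$ and $\Delta=0$.

Suppose next that $z=z'=y^*$ and the images coincide. We have $d(w)-d(w')=\Delta+\omega k$ with $\omega\in\{0,\pm1\}$. So $\pi_y(w)-\pi_y(w')+\Delta$ is congruent to $0$ or $\pm k$ modulo $m$. Its absolute value is less than $m/3$, so it is $0$. Then $p$ divides $\Delta(S+1)$, and $\Delta=0$.

Finally, let $z=y^*$ and let $z'$ be basic. We may assume that $(z',\Delta)\neq(y,0)$, because the images of $y$ and $y^*$ in $X_s(w)$ are the ends of an edge of $Z$. Let $u,u'\in[0,k-1]$ be the residues of $w,w'$ modulo $k$. If the images coincide, then $\pi_y(w)+d_0+u-\pi_{z'}(w')=\nu m$ with $\nu\in\{0,1\}$. This implies both
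\begin{align}
&(\Delta+\gamma_y-\gamma_{z'})S+d_0+u\equiv\nu m\pmod p,\label{dangerA}\\
&\bigl|10p\bigl(\eta_y(u)-\eta_{z'}(u')\bigr)+d_0+u-\nu m\bigr|<4p.\label{dangerB}
\end{align}
For each quadruple $(u,\Delta,z',\nu)$ satisfying \eqref{dangerA}, we can make \eqref{dangerB} fail by forbidding a single value of $\eta_y(u)-\eta_{z'}(u')$. Note that $u'\neq u$ if $z'=y$.

Given $u$ and $\nu$, at most one pair $(\Delta,z')$ satisfies \eqref{dangerA}. So each $u$ occurs in at most two quadruples. Now fix $u'$ and let $z'=y$. Then $u=u'+\Delta+\omega k$ with $\omega\in\{0,\pm1\}$, and for each $(\omega,\nu)$ the congruence \eqref{dangerA} determines $\Delta(S+1)$ modulo $p$, and hence $\Delta$. This gives at most six quadruples. So each unknown $\eta_y(u)$ is involved in at most eight restrictions, and the unknowns can be chosen greedily from $[0,8]$.
\end{proof}

To compare two chains, fix $s<s'$ in $[1,M]$ and put $\sigma=s'-s$. We write $S'$ and $\pi'_z$ for the quantities belonging to $s'$. An edge of $Z$ determines the edge of $X$ of which it is an image, independently of $s$. If $f_s(w)=f_{s'}(w')$, and $z=z(f)$ and $v=v(f)$, then
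\begin{align}
&w'\equiv w-v\sigma\pmod k,\label{sameA}\\
&\pi'_z(w')-\pi_z(w)+\eps_z\bigl(d(w')-d(w)\bigr)\equiv0\pmod m.\label{sameB}
\end{align}
Define $\theta(f)=\gamma_z-v(S'+\eps_z)$. For all integers $w$ and $j$, \eqref{modp} gives
\begin{equation}\label{factor}
\pi'_z(w-v\sigma+jk)-\pi_z(w)-\eps_zv\sigma\equiv\sigma\bigl(w+\theta(f)\bigr)+jkS'\pmod p.
\end{equation}
Now $\theta(f)$ is within $32M$ of $100M(100\,i(z)-v)$. Together with \eqref{labels}, this shows that
\begin{equation}\label{theta}
M<\theta(f)<p/2,\qquad\text{and}\qquad|\theta(f)-\theta(f')|>M\ \text{ if }f\neq f'.
\end{equation}

\begin{lemma}\label{Orth}
The chains $\cC_1,\dots,\cC_M$ are mutually orthogonal.
\end{lemma}

\begin{proof}
Suppose that two edges are close in both $\cC_s$ and $\cC_{s'}$. For $i=1,2$, write the $i$th edge as $f^i_s(w_i)=f^i_{s'}(w_i')$, choosing the integers so that $|w_1-w_2|\leq M$ and $|w_1'-w_2'|\leq M$. Put $z_i=z(f^i)$, $v_i=v(f^i)$ and $\eps_i=\eps_{z_i}$.

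By \eqref{sameA}, $w_i'=w_i-v_i\sigma+j_ik$ for some integer $j_i$. We have $|j_1-j_2|k\leq33M<k$, so $j_1=j_2$. Also $d(w_i')-d(w_i)=-v_i\sigma+\omega_ik$ with $\omega_i\in\{0,1\}$. Consider the integer
\[
\Theta=\bigl(\pi'_{z_1}(w_1')-\pi'_{z_2}(w_2')\bigr)-\bigl(\pi_{z_1}(w_1)-\pi_{z_2}(w_2)\bigr)-(\eps_1v_1-\eps_2v_2)\sigma.
\]
Subtracting the two instances of \eqref{sameB} shows that $\Theta\equiv(\eps_2\omega_2-\eps_1\omega_1)k\pmod m$. So $\Theta$ is congruent to $0$ or $\pm k$. By \eqref{small}, $|\Theta|<200p\leq m/10$. Hence $\Theta=0$.

Now subtract the two instances of \eqref{factor}. The terms $j_ikS'$ cancel, leaving
\[
\sigma\bigl(w_1-w_2+\theta(f^1)-\theta(f^2)\bigr)\equiv0\pmod p.
\]
Since $0<\sigma<p$ and $|w_1-w_2|\leq M$, \eqref{theta} forces $f^1=f^2$ and $w_1=w_2$. Thus the two edges are equal.
\end{proof}

The last lemma of this section will allow us to join different zones.

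\begin{lemma}\label{Ports}
Let $w_0\in\{p,2p\}$. The graphs $\bigcup_{|w-w_0|\leq M}X_s(w)$, for $s\in[1,M]$, are pairwise edge-disjoint.
\end{lemma}

\begin{proof}
Suppose that $f_s(w)=f_{s'}(w')$ with $s<s'$ and $w,w'\in[w_0-M,w_0+M]$. Put $z=z(f)$ and $v=v(f)$. By \eqref{sameA}, $w'=w-v\sigma$. The integers $w,w',w+1,w'+1$ lie in $[0,k-1]$ and $t_0=0$. So the left side of \eqref{sameB} is $\pi_z'(w')-\pi_z(w)-\eps_zv\sigma$, and it has absolute value less than $m$. It is therefore $0$, and \eqref{factor} shows that $p$ divides $w+\theta(f)$. As $w$ is within $M$ of a multiple of $p$, this contradicts \eqref{theta}.
\end{proof}

\section{Orthogonal sets of decompositions into long cycles}
\label{Section:Long}

Let $n$ be sufficiently large and put $M=\lfloor10^{-13}n\rfloor$. We begin by decomposing $K_n^*$ into a bounded number of zones.

Choose $g\in\{57,58\}$ with $g\equiv\lfloor n/2\rfloor\pmod2$. Write $\lfloor n/2\rfloor=m_1+\dots+m_g$, where the $m_i$ are odd and differ by at most $2$. Bertrand's postulate gives three primes between $10^6M$ and $8\cdot10^6M$. The $m_i$ take at most two values, and each is divisible by at most one of these primes, since $m_i<(10^6M)^2$. So one of the primes, say $p$, divides no $m_i$. Also $m_i\geq n/120\geq2000p$.

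Take as vertex set the disjoint union of sets $G_i=\Z_{m_i}\times\{0,1\}$, together with a vertex $\infty$ if $n$ is odd. Subscripts of $G$ and $H$ are read modulo $g$. If $n$ is even, let the deleted $1$-factor consist of the edges $\{(z,0),(z,1)\}$ within each $G_i$.

Form a tournament on $\Z_g$ in which $i\to j$ whenever $j-i\in[1,28]$. If $g=58$, orient the remaining pairs arbitrarily. Let $H_i$ be the union of the sets $G_j$ with $i\to j$, together with $\infty$ if $n$ is odd. Let $\Gamma_i$ consist of the edges of $K_n^*$ inside $G_i$ and the edges between $G_i$ and $H_i$. The graphs $\Gamma_i$ decompose $K_n^*$.

\begin{lemma}\label{Four}
Each $\Gamma_i$ decomposes into four zones with $G=G_i$. The sizes of their sets $H$ are fixed, but these sets may be any partition of $H_i$ into parts of those sizes.
\end{lemma}

\begin{proof}
Write $m=m_i$, and let $o\in\{28,29\}$ be the out-degree of $i$. The edges of $\Gamma_i$ between the two sides of $G_i$ have differences in $[0,m-1]$ if $n$ is odd, and in $[1,m-1]$ if $n$ is even. Let $m^*\in\{m,m-1\}$ be the length of this interval. Then $|H_i|\equiv m^*\pmod2$, so there is an integer $k^*$ with
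\[
|H_i|=2\cdot28\cdot\frac{m-1}2+(2o-29)(m^*-k^*)+(2o-27)k^*.
\]
Since $|H_i|=2om+O(1)$, we have $k^*=m/2+O(1)$. Take two pure zones with $k=(m-1)/2$, one for each side of $G_i$. Take two mixed zones with $(r,k)=(2o-29,\,m^*-k^*)$ and $(r,k)=(2o-27,\,k^*)$, whose intervals of differences partition the interval above.
\end{proof}

Number the zones $Z_1,\dots,Z_{4g}$ so that $Z_q$ is one of the zones of $G_q$. We now choose the sets $H$ and their labellings so that consecutive zones can be joined.

For $w_0\in\{p,2p\}$, the {\em port} of a zone at $w_0$ is the set of labels $h[u]$ with $u\in[w_0-M,w_0+32M]$. For every $s$, the port includes the labels of all hub images in the links $X_s(w)$ with $|w-w_0|\leq M$. The two ports of a zone are disjoint.

For each $q\in[1,4g-1]$, assign vertices of $G_{q+2}\subseteq H_q\cap H_{q+1}$ to the port of $Z_q$ at $2p$ and the port of $Z_{q+1}$ at $p$. Use distinct vertices throughout, also for different $q$, with one exception: for each of the four gates $h$, the label $h[2p]$ of $Z_q$ and the label $h[p]$ of $Z_{q+1}$ receive the same vertex. Here the gates of the two zones are matched in the natural way. Fewer than $10^4M$ vertices of each $G_j$ are needed, so this is possible.

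The two zones in each exception belong to different sets $G_i$. So for each $i$, the labels assigned so far in the four zones of $G_i$ have received distinct vertices of $H_i$. Assign the remaining vertices of $H_i$ to the remaining labels of these zones arbitrarily.

Let $\cC^q_s=(X^q_s(w))$ be the $s$th chain of $Z_q$ from Section~\ref{Section:Zone}. For $q<4g$, put
\[
A^q_s=\bigcup_{|w-2p|\leq M}X^q_s(w),\qquad\tilde A^q_s=\bigcup_{|w-p|\leq M}X^{q+1}_s(w).
\]
The images of points in these graphs lie in $G_q$ and $G_{q+1}$ respectively, and the images of hubs lie in $G_{q+2}$. Gates have speed $0$. Therefore, for every $s$:
\begin{equation}\label{meet}
\begin{gathered}
\text{$A^q_s$ and $\tilde A^q_s$ have exactly four common vertices,}\\
\text{which are the gates of both $X^q_s(2p)$ and $X^{q+1}_s(p)$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{Chains}
For all sufficiently large $n$, the graph $K_n^*$ has $M$ mutually orthogonal $M$-chains, in each of which every link has at most $126$ edges and at most $500$ links are not adjustable.
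\end{theorem}

\begin{proof}
Fix $s$. For each $q\in[1,4g-1]$, cut the links $X^q_s(2p)$ and $X^{q+1}_s(p)$ at their gates. Each falls into a {\em head}, containing its entrance, and a {\em tail}, containing its exit. By \eqref{meet}, the head of either one together with the tail of the other is a link. Replace the two old links by these two new ones. This merges the cyclic sequence containing $\cC^q_s$ with $\cC^{q+1}_s$. After all $4g-1$ exchanges we have a single cyclic sequence $\cC_s^*$ of links which partition the edges of $K_n^*$. Fewer than $500$ of its links are new, and each new link has at most $126$ edges.

In each $\cC^q_s$, the links with indices $p$ and $2p$ are separated by more than $M$ links in both directions. So any $M+1$ consecutive links of $\cC_s^*$ include at most one new link. If they include none, they are consecutive links of some $\cC^q_s$. If they include one, their union consists of a stretch of $A^q_s$ and a stretch of $\tilde A^q_s$, for some $q$, and these meet only at the four gates by \eqref{meet}. Hence $\cC_s^*$ is an $M$-chain. Moreover, if two edges are close in $\cC_s^*$, then one of the following holds:
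\begin{enumerate}
\item[(i)] they lie in the same zone $Z_q$ and are close in $\cC^q_s$;
\item[(ii)] for some $q$, one lies in $A^q_s\subseteq Z_q$ and the other lies in $\tilde A^q_s\subseteq Z_{q+1}$.
\end{enumerate}

Suppose that two distinct edges are close in both $\cC_s^*$ and $\cC_{s'}^*$, where $s\neq s'$. The zones do not depend on $s$, so the same alternative holds in both chains, with the same $q$. Alternative (i) contradicts Lemma~\ref{Orth}. In alternative (ii), the graphs $A^q_s$ and $A^q_{s'}$ share an edge, contradicting Lemma~\ref{Ports}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lists}]
Take $L$ at least as large as in Lemma~\ref{Cut} for $R=126$ and $Q=500$, and so large that Theorem~\ref{Chains} applies whenever $L\leq10^{-13}n$. For each $s\in[1,\mu]$, use Lemma~\ref{Cut} to cut $\cC^*_s$ into cycles with the lengths in $\Lambda_s$. Two edges common to cycles of different decompositions would be close in two of the chains, which is impossible.
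\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The upper bound is part of Theorem~\ref{Known}. If $L\leq\ell\leq10^{-13}n$, then Theorem~\ref{Lists} gives $\mu(\ell,n)\geq\lfloor10^{-13}n\rfloor\geq10^{-13}n/2$. The finitely many lengths $\ell<L$ are covered by Corollary~\ref{Short}. So it suffices to take $c\leq10^{-13}/2$ such that, for each $\ell<L$, we have $c\leq\gamma/(\kappa\ell)$ and $c\leq3/n_\ell$. The last condition ensures that $\ell\leq cn$ implies $n\geq n_\ell$.
\end{proof}

\section{Concluding remarks}
\label{Section:Conc}

Theorems~\ref{Known} and~\ref{Main} show that $\mu(\ell,n)$ has order $n$ for all admissible $\ell\leq cn$, and equals $1$ for all admissible $\ell>n/\sqrt2$. We have not tried to optimise $c$, and we have proved nothing between these two ranges. At the upper end the problem is tied to that of orthogonal Latin squares.

\begin{lemma}
If $2\ell^2=n(n-1)$, then there are $\mu(\ell,n)-2$ mutually orthogonal Latin squares of order $\ell$, provided that $\mu(\ell,n)\geq3$.
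\end{lemma}

\begin{proof}
Each system partitions the $\ell^2$ edges of $K_n$ into $\ell$ sets of size $\ell$. Two sets from different systems meet in at most one edge, and hence in exactly one. So the systems are the parallel classes of a net of order $\ell$.
\end{proof}

There are infinitely many such admissible pairs, beginning with $(6,9)$, $(204,289)$ and $(6930,9801)$. A linear lower bound for all admissible pairs with $2\ell^2\leq n(n-1)$ would thus give linearly many mutually orthogonal Latin squares of each of these orders $\ell$. For shorter cycles we know of no obstacle to the bound $n-2$ being asymptotically correct.

\begin{question}
Is $\mu(\ell,n)=(1-o(1))n$ for admissible pairs with $\ell=o(n)$?
\end{question}

The systems constructed here are not required to be cyclic, so the lower bounds of~\cite{BCP} for cyclic systems are not improved. Theorem~\ref{Main} has no cyclic analogue for all admissible pairs: as observed in~\cite{BCP}, any two cyclic triple systems of order $n\equiv3\pmod6$ have a common triple. This obstruction disappears when $n\equiv1\pmod{2\ell}$.

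\begin{question}
Is there an absolute constant $c>0$ such that there are at least $cn$ mutually orthogonal cyclic $\ell$-cycle systems of order $n$ whenever $n\equiv1\pmod{2\ell}$ and $3\leq\ell\leq cn$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AG} B.~Alspach and H.~Gavlas, Cycle decompositions of $K_n$ and $K_n-I$, {\em J. Combin. Theory Ser. B} {\bf81} (2001), 77--99.

\bibitem{A} D.~S. Archdeacon, Heffter arrays and biembedding graphs on surfaces, {\em Electron. J. Combin.} {\bf22} (2015), \#P1.74.

\bibitem{Bal} P.~Balister, Packing circuits into $K_N$, {\em Combin. Probab. Comput.} {\bf10} (2001), 463--499.

\bibitem{Bose} R.~C. Bose, On the construction of balanced incomplete block designs, {\em Ann. Eugenics} {\bf9} (1939), 353--399.

\bibitem{BHP} D.~Bryant, D.~Horsley and W.~Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, {\em Proc. London Math. Soc.} {\bf108} (2014), 1153--1192.

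\bibitem{BP1} M.~Buratti and A.~Pasotti, Heffter spaces, {\em Finite Fields Appl.} {\bf98} (2024), 102464.

\bibitem{BP2} M.~Buratti and A.~Pasotti, More Heffter spaces via finite fields, arXiv:2408.12412.

\bibitem{BCP} A.~C. Burgess, N.~J. Cavenagh and D.~A. Pike, Mutually orthogonal cycle systems, {\em Ars Math. Contemp.} {\bf23} (2023), \#P2.05.

\bibitem{CY} Y.~Caro and R.~Yuster, Orthogonal $H$-decompositions, {\em Bull. Inst. Combin. Appl.} {\bf33} (2001), 42--48.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, Hypergraph $F$-designs for arbitrary $F$, arXiv:1706.01800 (whose numbering is used here). Published as part of: The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, {\em Mem. Amer. Math. Soc.} {\bf284} (2023).

\bibitem{KY} S.~K\"u\c{c}\"uk\c{c}if\c{c}i and E.~\c{S}. Yaz{\i}c{\i}, Orthogonal cycle systems with cycle length less than 10, {\em J. Combin. Des.} {\bf32} (2024), 31--45.

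\bibitem{Lu} J.~X. Lu, On large sets of disjoint Steiner triple systems I--III, {\em J. Combin. Theory Ser. A} {\bf34} (1983), 140--182; IV--VI, {\bf37} (1984), 136--192.

\bibitem{PD} A.~Pasotti and J.~H. Dinitz, A survey of Heffter arrays, {\em Fields Inst. Commun.} {\bf86} (2024), 353--392.

\bibitem{Sajna} M.~\v{S}ajna, Cycle decompositions III: Complete graphs and fixed length cycles, {\em J. Combin. Des.} {\bf10} (2002), 27--78.

\bibitem{Te} L.~Teirlinck, A completion of Lu's determination of the spectrum for large sets of disjoint Steiner triple systems, {\em J. Combin. Theory Ser. A} {\bf57} (1991), 302--305.

\end{thebibliography}

\end{document}
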